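\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\D}{\mathcal D}
\newcommand{\m}{\mathfrak m}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\loge}{\log\tfrac1\epsilon}

\begin{document}

\title[Fill-ins and the center of mass]{Fill-ins with nonnegative scalar curvature and the Brown--York center of mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda_0$ be the threshold up to which the mean curvature of Bartnik data can be scaled while a fill-in of nonnegative scalar curvature exists. Jauregui, Miao and Tam bounded $\lambda_0$ by the factor at which the Shi--Tam extension has zero mass. We prove that their bound is strict except for rescaled Euclidean data, and we find a further obstruction, carried by the Brown--York center of mass. For data within $\epsilon$ of a convex surface in $\R^3$, we give a condition for the existence of a fill-in that is necessary and sufficient up to an error $O(\epsilon^2)$. It determines $\lambda_0$ to the same accuracy, including a term of order $\epsilon^2\log(1/\epsilon)$ with its exact coefficient.
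\end{abstract}

\maketitle

\section{Introduction}

Which metrics and mean curvatures occur on the boundary of a compact $3$-manifold of nonnegative scalar curvature? This question underlies the theory of quasi-local mass, where such a manifold represents a bounded time-symmetric region with nonnegative energy density. We use the terminology of \cite{J,JMT}. All metrics and functions are smooth.

\begin{definition}
\emph{Bartnik data} $(\Sigma,\gamma,H)$ consist of a $2$-sphere $\Sigma$, a metric $\gamma$ of positive Gaussian curvature, and a function $H>0$. A \emph{fill-in} is a compact $3$-manifold $\Omega$ of nonnegative scalar curvature having $(\Sigma,\gamma)$ as a boundary component with outward mean curvature $H$, any other boundary components being minimal. An \emph{extension} is a complete noncompact $3$-manifold with boundary $(\Sigma,\gamma)$, whose mean curvature in the direction pointing into the manifold is $H$.
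\end{definition}

We identify $(\Sigma,\gamma)$ with the boundary $\Sigma_0$ of a strictly convex body $\Omega_0\subset\R^3$, which is unique up to rigid motion. Let $H_0$ be its mean curvature and $x$ the position vector, and put
\[
E=\int_\Sigma(H_0-H),\qquad \m=\frac{E}{8\pi}.
\]
Thus $\m$ is the Brown--York mass. The basic obstruction to fill-ins is the following (for minimal boundary components see \cite[Remark 1]{JMT}).

\begin{thm}[Shi--Tam \cite{ST}]\label{thm-ST}
If $(\Sigma,\gamma,H)$ has a fill-in, then $E\ge0$. Equality holds only if the fill-in is isometric to $\Omega_0$.
\end{thm}

Jauregui \cite{J} proved that there is a number $\lambda_0>0$ such that $(\Sigma,\gamma,\lambda H)$ has a fill-in for $0<\lambda<\lambda_0$ and none for $\lambda>\lambda_0$. Jauregui, Miao and Tam \cite{JMT} introduced a second threshold $\mu_0$: the scalar flat extension of $(\Sigma,\gamma,\mu H)$ constructed in \cite{ST} has positive total mass exactly when $\mu<\mu_0$. They proved that
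\begin{equation}\label{eq-JMT}
\lambda_0\le\mu_0\le\frac{\int_\Sigma H_0}{\int_\Sigma H},
\end{equation}
and that the second inequality is strict unless $H$ is a constant multiple of $H_0$. They left open whether the first can be an equality for other data, and showed that this would force the Shi--Tam extension to be static vacuum. We begin by settling this point.

\begin{thm}\label{thm-strict}
Let $(M,g)$ be an asymptotically flat extension of $(\Sigma,\gamma,\lambda_0H)$ with nonnegative scalar curvature. Then $(M,g)$ has positive mass, unless $\lambda_0H=H_0$ and $(M,g)$ is the Euclidean exterior of $\Omega_0$. In particular, $\lambda_0<\mu_0$ unless $H$ is a constant multiple of $H_0$.
\end{thm}

So the sign of the mass of an extension never locates $\lambda_0$, apart from the Euclidean case. Our main result identifies what is missing when $H$ is close to $H_0$. For a unit vector $e$, let
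\[
z_e(x)=\langle x,e\rangle-\min_{\Omega_0}\langle\,\cdot\,,e\rangle
\]
be the height above the supporting plane with inner normal $e$.

\begin{thm}\label{thm-main}
There are constants $\e_0,C>0$, depending only on $\gamma$, with the following property. Suppose $\|H-H_0\|_{C^{10}}\le\e\le\e_0$, and set
\[
\Psi(H)=\min_{|e|=1}\int_\Sigma z_e\,(H_0-H)+\frac{E^2}{4\pi}\loge .
\]
\begin{enumerate}
\item[(i)] If $\Psi(H)<-C\e^2$, then $(\Sigma,\gamma,H)$ has no fill-in.
\item[(ii)] If $\Psi(H)>C\e^2$, then $(\Sigma,\gamma,H)$ has a fill-in that is a ball of positive scalar curvature.
\end{enumerate}
\end{thm}

No assumption is made on the topology or geometry of the fill-ins in (i). When $E>0$, the point $\mathfrak c=E^{-1}\int_\Sigma x\,(H_0-H)$ is the Brown--York center of mass (cf.\ \cite{BLP}). If $d$ is the signed distance to $\Sigma_0$, positive outside $\Omega_0$, then
\[
\Psi(H)=E\left(2\m\loge-d(\mathfrak c)\right).
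\]
For $\m$ comparable to $\e$, Theorem \ref{thm-main} therefore says that the center of mass of a fill-in can lie outside $\Omega_0$, by a distance of up to $2\m\log(1/\m)+O(\m)$ and no more. The consequence for $\lambda_0$ is as follows.

\begin{thm}\label{thm-expansion}
Let $h\in C^\infty(\Sigma)$. Define
\[
\alpha=\max_{|e|=1}\frac{\int_\Sigma z_eh}{\int_\Sigma z_eH_0},\qquad E_1=\int_\Sigma(\alpha H_0-h),
\]
and let $e_0$ attain the maximum. Then $E_1\ge0$, and as $\e\to0^+$ the threshold of $(\Sigma,\gamma,H_0+\e h)$ satisfies
\begin{equation}\label{eq-expansion}
\lambda_0=1-\alpha\e+\frac{E_1^2}{4\pi\int_\Sigma z_{e_0}H_0}\,\e^2\loge+O(\e^2).
\end{equation}
\end{thm}

By \eqref{eq-JMT} and \cite[Proposition 1]{JMT}, the same data have $\mu_0=1-\e\int h/\int H_0+O(\e^2)$. Hence $\mu_0$ misses $\lambda_0$ already at first order whenever $E_1>0$. For example, on the unit sphere with $H=2+\e x_3$,
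\begin{equation}\label{eq-example}
\lambda_0=1-\frac\e6+\frac{\e^2}{18}\loge+O(\e^2),\qquad \mu_0=1+O(\e^2).
\end{equation}

The center of mass is also constrained when $H$ is far from $H_0$. This strengthens Theorem \ref{thm-ST} for all Bartnik data.

\begin{thm}\label{thm-global}
Place the origin in $\Omega_0$. There is a constant $C$, depending only on $\gamma$, such that whenever $(\Sigma,\gamma,H)$ has a fill-in,
\[
\left|\int_\Sigma x\,(H_0-H)\right|\le C\int_\Sigma(H_0-H).
\]
Consequently, all Bartnik data satisfy $\lambda_0\le\int_\Sigma fH_0/\int_\Sigma fH$ for every affine function $f$ that is positive on $\Omega_0$ and on the ball $\{|x|\le C\}$.
\end{thm}

Much of the later work on fill-ins bounds the total mean curvature for general boundaries \cite{MM,SWW,Bar,FHH,WW}; see \cite{EKM} for a recent spacetime analogue of the existence result in \cite{J}. For convex boundaries, Hijazi and Montiel \cite{HM} proved $\int H\le\int H_0^2/H$, which gives only $\lambda_0\le1+O(\e^2)$ in the example \eqref{eq-example}. Weighted forms of Theorem \ref{thm-ST} are known with hyperbolic and Schwarzschild reference spaces \cite{WY,LM}. Zhang and Zhao \cite{ZZ} recently compared arbitrary fill-ins of a round sphere with the Euclidean ball, by a different method, to prove the rigidity of small spherical caps. To our knowledge, even the linear term in \eqref{eq-expansion} is new.

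Theorem \ref{thm-strict} is proved in Section \ref{sec-ext} by adapting the rigidity argument of Schoen and Yau \cite{SY1}. Section \ref{sec-lin} treats the linearized problem. In Section \ref{sec-obs} we insert a fill-in into a nearly flat $T^2\times[-2,L]$, in the spirit of Lohkamp's compactification \cite{Loh}, and seek a stable minimal surface as in \cite{SY2}. A barrier from below is missing. We replace it by a lower bound on the areas of horizontal cross-sections, and the logarithm arises as the area of a catenoidal neck. In Section \ref{sec-con} we construct fill-ins whose mass concentrates at a boundary point, and the same logarithm appears with the same constant. Section \ref{sec-app} contains the proofs of Theorems \ref{thm-expansion} and \ref{thm-global}.

We do not settle Jauregui's conjecture that $(\Sigma,\gamma,\lambda_0H)$ itself has a fill-in (see Remark \ref{rmk-conj}), and we do not determine the best constant in Theorem \ref{thm-global}.

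\section{Extensions of the borderline data}\label{sec-ext}

We use the following result of Brendle, Marques and Neves \cite[Theorem 5]{BMN}. Let $g,\tilde g$ be metrics on a compact manifold that coincide along the boundary, with $H_g>H_{\tilde g}$ there, and let $\delta>0$. Then there is a metric with scalar curvature at least $\min\{R_g,R_{\tilde g}\}-\delta$ that equals $\tilde g$ near the boundary and equals $g$ outside any prescribed neighborhood of it. The construction applies to each boundary component separately.

\begin{lemma}\label{lem-glue}
Let $\Omega$ be a fill-in of $(\Sigma,\gamma,H)$. Let $(N,g)$ have $(\Sigma,\gamma)$ as a boundary component, with mean curvature less than $H$ in the direction pointing into $N$, and suppose $R_g>0$ along $\Sigma$. Then $g$ extends to a smooth metric on $\Omega\cup_\Sigma N$ with positive scalar curvature on $\Omega$. We may choose $\p\Omega\setminus\Sigma$ to be either minimal or strictly mean convex.

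In particular, $(\Sigma,\gamma,H_1)$ has a fill-in whenever $0<H_1<H$.
\end{lemma}

\begin{proof}
On $\Omega$ solve $-\Delta\phi=1$, with $\phi=0$ on $\Sigma$ and with $\p_\nu\phi=0$, respectively $1$, on the other components. For small $\delta>0$, the conformal factor $(1+\delta\phi)^4$ makes the scalar curvature positive and preserves the strict inequality of mean curvatures. Glue by normal coordinates, extend $g$ smoothly across $\Sigma$, and apply the result just quoted. For the last claim, take for $N$ a thin collar with metric $dt^2+(1+tH_1-Bt^2)\gamma$, where $B$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-strict}]
Suppose first that $g$ is not flat. Choose $\zeta\ge0$, compactly supported in the interior of $M$, with $c_0=\int\zeta|\Ric|^2>0$. Put $g^s=g-s\zeta\Ric$ and $V_s=R_{g^s}-R_g$. Then
\[
\|V_s\|_\infty=O(s),\qquad\int_MV_s=c_0s+O(s^2).
\]
Let $\psi$ be supported near $\Sigma$, with $\psi=0$, $\p_\nu\psi<0$ and $\Delta\psi<0$ on $\Sigma$, where $\nu$ points into $M$. For small $\delta>0$, the metric $(1+\delta\psi)^4g^s$ has positive scalar curvature along $\Sigma$, and its boundary mean curvature is less than $\lambda H$ for some $\lambda<\lambda_0$. By Lemma \ref{lem-glue} it extends to a metric $\bar g$ on $X=\Omega\cup M$, with $\p X$ minimal or empty.

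Cut off $R_{\bar g}-R_g$ in a neighborhood of $\Sigma$ in which it is positive, and extend it by zero. This gives a smooth function $V\le R_{\bar g}$ on $X$, supported in a fixed compact set $Q\subset M$, with $V\to V_s$ uniformly as $\delta\to0$.

Functions $v$ decaying at infinity satisfy $\int_Qv^2\le C\int_M|\nabla v|^2$. The constant is independent of $s$, $\delta$ and, crucially, of $\Omega$. So for small $s,\delta$ the form $\int_X(8|\nabla v|^2+Vv^2)$ is coercive, and there is a positive solution $u=1+v$ of
\[
-8\Delta_{\bar g}u+Vu=0,\qquad \p_\nu u=0\ \text{ on }\p X,\qquad u\to1\ \text{ at infinity}.
\]
Multiplying by $v$ gives $\|v\|_{L^2(Q)}\le C\|V\|_\infty$. The metric $u^4\bar g$ has nonnegative scalar curvature, minimal boundary, and mass $\m(g)-\frac1{16\pi}\int Vu$, where $\m(g)$ is the total mass of $g$. By the positive mass theorem \cite{SY1} (see also \cite[Remark 1]{JMT}), applied on the orientable cover if necessary,
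\[
16\pi\,\m(g)\ge\int V-C\|V\|_\infty^2 .
\]
Letting $\delta\to0$ gives $16\pi\,\m(g)\ge c_0s-Cs^2$, which is positive for small $s>0$.

If $g$ is flat, the second fundamental form of $\Sigma$ satisfies the Euclidean Gauss and Codazzi equations. By the rigidity of convex surfaces it is that of $\Sigma_0$, so $\lambda_0H=H_0$. Then $M\cup\Omega_0$ is complete, flat and asymptotically flat, hence is $\R^3$. The last assertion follows by taking $M$ to be the Shi--Tam extension.
\end{proof}

\section{The linearized problem}\label{sec-lin}

Let $g_0$ be the Euclidean metric. For a symmetric $2$-tensor $k$, let $R'(k)=\dv\dv k-\Delta\tr k$ and $H'(k)$ be the linearizations at $g_0$ of scalar curvature and boundary mean curvature. Let $k^T$ be the restriction of $k$ to the boundary. For a pair $\D=(\tau,w)$, consisting of a symmetric tensor and a function on the boundary of a flat domain, and for an affine function $f$, set
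\[
\D[f]=\int\big(2fw+\langle f\,\II-f_\nu\gamma,\tau\rangle\big).
\]
Here $\gamma$, $\nu$ and $\II$ are the induced metric, outward normal and second fundamental form. We say that $k$ \emph{has data} $\D$ if $k^T=\tau$ and $H'(k)=w$. In that case integration by parts gives the standard identity (cf.\ \cite{MST})
\begin{equation}\label{eq-Green}
\int fR'(k)=-\D[f].
\end{equation}

The next lemma is an elementary instance of localized deformation of scalar curvature (cf.\ \cite{Cor,MOT}).

\begin{lemma}\label{lem-local}
\begin{enumerate}
\item[(i)] Given $\D$ on $\Sigma_0$, there is a tensor $k$ in a two-sided collar of $\Sigma_0$ that has data $\D$, satisfies $R'(k)=0$, and is supported on the normal lines through the support of $\D$.
\item[(ii)] If $W\subset\R^3$ is open and connected, and $\rho\in C_c^\infty(W)$ is orthogonal to the affine functions, then $\rho=R'(k)$ with $k$ compactly supported in $W$.
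\end{enumerate}
In (i), the $C^j$ norm of $k$ is controlled by the $C^{j+2}$ norm of $\D$. In (ii), it is controlled by the $C^j$ norm of $\rho$, for $\rho$ supported in a fixed compact set.
\end{lemma}

\begin{proof}
If $k=\pi-\frac12(\tr\pi)g_0$, then $R'(k)=\dv\dv\pi$.

(i) Let $t$ be the signed distance to $\Sigma_0$ and $J\,dt\,dv_\gamma$ the volume form. The tensor $k'=\tau+t(w+\langle\II,\tau\rangle)\gamma$ has data $\D$. Since the normal lines are geodesics, $\dv\dv(\beta\,\p_t\otimes\p_t)=J^{-1}\p_t^2(J\beta)$. Solve $\p_t^2(J\beta)=-JR'(k')$ with $\beta=\p_t\beta=0$ at $t=0$, and add the corresponding tensor to $k'$.

(ii) By the Poincar\'e lemma with compact supports, $\rho=\dv Y$. Since $\int Y_i=-\int x_i\rho=0$, the same lemma gives $Y_i=\p_j\pi_{ij}$. Now symmetrize $\pi$.
\end{proof}

We also need a weighted version. Fix a unit vector $e$ and choose coordinates with $e=e_3$ and with the lowest point of $\Omega_0$ at the origin, so that $z_e=x_3=:z$. We call these \emph{adapted coordinates}. For $0<a\le1$ put
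\[
r=(|x|^2+a^2)^{1/2}.
\]
We write $S=O_*(\omega)$ if $|\nabla^iS|\le C\omega r^{-i}$, with $C$ independent of $a$ and $e$. This is required for $i\le10$ when $S$ is defined on $\Sigma_0$, and for $i\le4$ when $S$ is defined on $\Omega_0$.

\begin{lemma}\label{lem-weight}
There is a bump function $\chi\ge0$ in the interior of $\Omega_0$, independent of $a$, with the following property. If $0<\sigma<2$ and $\tau,w=O_*(r^{-\sigma})$, then there is a tensor $k=O_*(r^{-\sigma})$ on $\Omega_0$ with data $\D=(\tau,w)$ such that $R'(k)=\chi l$ for some affine function $l$.
\end{lemma}

\begin{proof}
Let $s_j=2^{-j}s_0$, where $s_0$ is small and fixed. Use a dyadic partition of unity to write $\D$ as a finite sum $\sum_{j\ge0}\D_j$, with $\D_0$ supported in $\{r\ge s_1\}$ and $\D_j$ in $\{s_{j+1}\le r\le s_{j-1}\}$ for $j\ge1$. Let $W_0$ be the interior of $\Omega_0$, and let $W_j=W_0\cap\{|x|<4s_j\}$. Let $\chi_j$ be the rescaling of a fixed bump function to the ball of radius $s_j/4$ about $s_je$. Define affine functions $l_j$ by
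\[
\int f\chi_jl_j=-\sum_{i\ge j}\D_i[f]\qquad\text{for all affine }f.
\]
We have $|\D_i[f]|\le Cs_i^{2-\sigma}(|f(0)|+|\nabla f|)$. As $\sigma<2$, it follows that $|\chi_jl_j|\le Cs_j^{-2-\sigma}$, with corresponding bounds on derivatives.

Apply Lemma \ref{lem-local}(i) to $\D_j$, cut off at depth comparable to $s_j$, and apply Lemma \ref{lem-local}(ii) in $W_j$. The orthogonality condition holds by \eqref{eq-Green}. We obtain $k_j$, supported in $\overline{W_j}$, with data $\D_j$ and
\[
R'(k_j)=\chi_jl_j-\chi_{j+1}l_{j+1}.
\]
After rescaling by $s_j$, the sets $W_j$ are convex with uniformly bounded geometry, and the sources stay a definite distance from their boundaries. So $|\nabla^ik_j|\le Cs_j^{-\sigma-i}$. At a given point only terms with $s_j\ge r/C$ are nonzero. Since $\sigma>0$, the sum $k=\sum k_j$ is $O_*(r^{-\sigma})$, and $R'(k)=\chi_0l_0$.
\end{proof}

\section{An obstruction to fill-ins}\label{sec-obs}

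In this section and the next, $\eta=H-H_0$ and $\e$ is sufficiently small. All constants are uniform in $e$, by compactness. The following is Theorem \ref{thm-main}(i).

\begin{prop}\label{prop-obs}
If $\|\eta\|_{C^{10}}\le\e$ and $(\Sigma,\gamma,H)$ has a fill-in $\Omega$, then for every unit vector $e$,
\[
\int_\Sigma z_e\eta\le\frac{E^2}{4\pi}\loge+C\e^2 .
\]
\end{prop}

\begin{proof}
We use adapted coordinates. By Theorem \ref{thm-ST}, $0\le E\le C\e$.

\emph{Step 1: the ambient manifold.} By Lemma \ref{lem-local} there is a tensor $k$ of bounded support outside $\Omega_0$ with
\[
k^T=0,\qquad H'(k)=\eta,\qquad R'(k)=0\ \text{ on }\{z\ge-2\},\qquad\|k\|_{C^5}\le C\e .
\]
Indeed, cut off the solution from (i), and use (ii) to move the resulting error into a small ball about $(0,0,-3)$. Let $T$ be a flat square torus of large fixed side $L$. We regard $k$ as a tensor on
\[
N=(T\times[-2,L])\setminus\operatorname{int}\Omega_0
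\]
that vanishes near $\{z=L\}$.

Solve $-\Delta\phi=1$ on $N$, with $\phi=0$ on $\Sigma_0$, $\p_z\phi=1$ on $\{z=L\}$, and $\phi=-B$ on $\{z=-2\}$. By the Hopf lemma, for $B$ large the derivative of $\phi$ on $\Sigma_0$ pointing into $N$ is negative. For a large constant $C_0$, the metric
\[
g=(1+C_0\e^2\phi)^4(g_0+k)
\]
then has positive scalar curvature and induces $\gamma$ on $\Sigma_0$, with mean curvature less than $H$. The tori $\{z=s\}$ with $s$ near $L$ have area $L^2+O(\e^2)$ and positive mean curvature in the upward direction. By Lemma \ref{lem-glue}, $g$ extends to $X=N\cup\Omega$ with positive scalar curvature and with $\p\Omega\setminus\Sigma$ strictly mean convex.

\emph{Step 2: a foliation below the fill-in.} For $-2\le s\le0$, apply \eqref{eq-Green} on $N\cap\{z\ge s\}$ with $f=z-s$. This gives
\[
\frac12\int_{\{z=s\}}(k_{11}+k_{22})=\int_\Sigma z\eta+Es .
\]
Hence the linearized mean curvature $H'_s$ of $\{z=s\}$ has integral $E$. Let $v(\cdot,s)$ be the solution of $\Delta_Tv=E/L^2-H'_s$ with mean zero. Put $t=z+v+C\e$, with $C$ so large that $\{t\le0\}\subset\{z<0\}$.

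For $-\frac32\le s\le0$, the level set $\{t=s\}$ is a graph over $T$. Its area $A(s)$ and its upward unit normal $\xi$ satisfy
\begin{equation}\label{eq-A}
\begin{gathered}
A(s)=L^2+\int_\Sigma z\eta+Es+O(\e^2),\\
A'(s)=E+O(\e^2),\qquad\dv\xi=E/L^2+O(\e^2).
\end{gathered}
\end{equation}
Also $|\nabla t|=1+O(\e)$, and the induced metric is $(1+O(\e))$-bilipschitz to that of $T$.

\emph{Step 3: a lower bound for perimeter.} Fix thin collars of $\p\Omega\setminus\Sigma$ and of $\{z=L\}$, such that the collars of twice the width are foliated by strictly mean convex surfaces. Call a set $U\subset X$ of finite perimeter \emph{admissible} if it contains $\{t<-1\}$ and the first collar, and is disjoint from the second. Let $P$ denote perimeter in the interior of $X$. We refer to \cite{AFP,Mag} for the facts about sets of finite perimeter used below.

Let $b(s)$ be the fraction of the area of $\{t=s\}$ lying in $U$, and let $y=1-b$. These are functions of bounded variation. Let $n$ be the outer normal of $U$. Push forward by $t$ the measures $P$, $\langle n,\xi\rangle P$ and $(1-\langle n,\xi\rangle^2)^{1/2}P$, and call the results $\sigma,\sigma_1,\sigma_2$. Then $\sigma\ge|(\sigma_1,\sigma_2)|$. The divergence theorem on the complement of $U$ and \eqref{eq-A} give
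\begin{equation}\label{eq-sigma1}
\sigma_1=D(Ay)-(E+O(\e^2))\,y\,ds=A\,Dy+O(\e^2)\,ds .
\end{equation}
The coarea formula and the isoperimetric inequality on a flat square torus \cite{HHM} give
\begin{equation}\label{eq-sigma2}
\sigma_2\ge I(b)\,ds,\qquad I(b)=(1-C\e)L\min\big\{\sqrt{4\pi b},\,2,\,\sqrt{4\pi(1-b)}\big\}.
\end{equation}

Set $b_0=C\e^2$, with $C$ so large that $I(b)\ge E+\e$ for $b_0\le b\le\frac12$. Given $0\le\kappa\le E+\e$, define $\vartheta(b)\in[0,\frac\pi2]$ by $\sin\vartheta=\kappa(1-b)/I(b)$ for $b_0\le b<1$, and $\vartheta=0$ otherwise. Since $1-\cos\vartheta\le\frac12\sin^2\vartheta+\frac12\sin^4\vartheta$,
\[
\int_0^1(1-\cos\vartheta)\,db\le\frac{\kappa^2}{8\pi L^2}\log\frac1{b_0}+C\e^2\le\frac{\kappa^2}{4\pi L^2}\loge+C\e^2 .
\]
Let $G(y)=\int_{1-y}^1\cos\vartheta\,db$. Then $y-G(y)$ is nonnegative and is bounded by the integral above.

For the absolutely continuous parts we use $\sigma\ge\cos\vartheta\,\sigma_1+\sin\vartheta\,\sigma_2$. For the singular parts we use $\sigma\ge|\sigma_1|$ and the fact that $G$ is $1$-Lipschitz. By the chain rule,
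\[
\sigma\ge A\,D(G\circ y)+\big(\kappa y\mathbf 1_{\{b\ge b_0\}}-C\e^2\big)\,ds .
\]
Integrate by parts, recalling that $y=0$ below $-1$. For almost every $s\in(-1,0)$ we obtain
\begin{equation}\label{eq-per}
P(U;\{t<s\})\ge A(s)y(s)+\int_{-1}^s\big(\kappa\mathbf 1_{\{b\ge b_0\}}-E\big)y-\frac{\kappa^2}{4\pi}\loge-C\e^2 .
\end{equation}

\emph{Step 4: a dichotomy.} Suppose, for a contradiction, that
\begin{equation}\label{eq-contra}
\int_\Sigma z\eta>\frac{E^2}{4\pi}\loge+C_1\e^2,
\end{equation}
where $C_1$ is sufficiently large. The complement $U_0$ of the upper collar is admissible and has perimeter $P_0=L^2+O(\e^2)$. We claim that every admissible $U$ with $P(U)\le P_0$ satisfies one of the following:
\begin{enumerate}
\item[(a)] $b\ge2b_0$ almost everywhere on $(-1,0)$;
\item[(b)] $E\,|\{b<b_0\}|\ge\e^2$.
\end{enumerate}
Suppose (a) fails, and choose $s$ with $b(s)<2b_0$ at which \eqref{eq-per} holds for $\kappa=E$. Then
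\[
P(U;\{t<s\})\ge A(s)-E\,|\{b<b_0\}\cap(-1,s)|-\frac{E^2}{4\pi}\loge-C\e^2 .
\]
The right side is at least $L^2-C\e$. Hence $b\le\frac12$ almost everywhere on $(s,0)$, since otherwise \eqref{eq-sigma1} would contribute a further $L^2/4$ to the perimeter. By \eqref{eq-sigma2} and the choice of $b_0$,
\[
P(U;\{s<t<0\})\ge E\big(|s|-|\{b<b_0\}\cap(s,0)|\big).
\]
Adding these inequalities and using \eqref{eq-A} and \eqref{eq-contra}, we get
\[
P_0\ge L^2+(C_1-C)\e^2-E\,|\{b<b_0\}| .
\]
This gives (b).

\emph{Step 5: a stable minimal surface.} Admissible sets of type (a) form a class that is closed in $L^1$ and contains $U_0$. Let $U$ minimize perimeter in this class. The symmetric difference of a set of type (a) and one of type (b) has volume at least $c\e^3$. By Step 4, $U$ therefore minimizes perimeter among \emph{all} admissible sets sufficiently close to it in $L^1$.

It remains to see that $\p U$ avoids the obstacles. Removing the doubled upper collar from $U$, or adding the doubled collar of $\p\Omega\setminus\Sigma$, does not change $b$. By strict mean convexity and the divergence theorem, either operation would decrease perimeter if it changed $U$. So $\p U$ avoids the original collars.

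For the lower obstacle, note that enlarging $U$ inside $\{t<0\}$ preserves (a). Comparison with $U\cup\{t<s\}$ gives $P(U;\{t<s\})\le A(s)y(s)$ for almost every $s$. Then \eqref{eq-per} with $\kappa=E+\e$ shows that
\begin{equation}\label{eq-vol}
\operatorname{vol}(\{t<0\}\setminus U)\le C\e\loge .
\end{equation}
Suppose some point $q$ with $t(q)\le-\frac12$ lay in the essential closure of $X\setminus U$. Comparison with $U\cup B_\rho(q)$ and the isoperimetric inequality give $V^{2/3}\le CV'$ for $V(\rho)=\operatorname{vol}(B_\rho(q)\setminus U)$ and $\rho\le\frac14$. So $V(\frac14)\ge c$, contrary to \eqref{eq-vol}. Thus $U\supset\{t<-\frac12\}$.

It follows that $\p U$ is a smooth, closed, two-sided, stable minimal surface, homologous modulo $2$ to $\{z=L\}$. The projection $N\to T$ extends continuously over $\Omega$, because it maps $\Sigma_0$ into a disc. It has odd degree on some component $S$ of $\p U$, so the Euler characteristic $\chi(S)$ is nonpositive. The stability inequality with a constant test function and the Gauss equation give $0<\int_SR_g\le4\pi\chi(S)$, a contradiction.
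\end{proof}

\section{Construction of fill-ins}\label{sec-con}

We now show that the bound in Proposition \ref{prop-obs} is attained, up to $O(\e^2)$.

\begin{prop}\label{prop-con}
Fix $B>0$. Suppose that $\|\eta\|_{C^{10}}\le B\e$, that $E\ge0$, and that in adapted coordinates
\[
\int_\Sigma x_1\eta=\int_\Sigma x_2\eta=0,\qquad\int_\Sigma z\eta=\frac{E^2}{4\pi}\loge .
\]
Then $\Omega_0$ carries a metric of positive scalar curvature that induces $\gamma$ on the boundary and has mean curvature at least $H-C\e^2$, where $C=C(\gamma,B)$.
\end{prop}

\begin{proof}
Let $\Lambda$ be a large constant, to be fixed before $\e$. In this proof, constants are independent of $\Lambda$ unless they carry it as a subscript. Let $a=\min\{1,\Lambda\e^2/E\}$, with $a=1$ if $E=0$, and define $r$ as in Section \ref{sec-lin}. Then $\e/a\le C/\Lambda$ and $Ea\le\Lambda\e^2$.

\emph{Step 1: bending.} Put
\[
\varphi=\frac E{2\pi}\log(a+r),\qquad\Theta=\frac{Ea}{2\pi r^3},
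\]
and let $g_1$ be the pullback of $g_0$ by $x\mapsto x+\varphi(x)e$. Since $d\varphi=O_*(E/r)$ is small, $g_1$ is a flat metric on $\Omega_0$. Explicitly,
\[
g_1=g_0+k_0+d\varphi\otimes d\varphi,\qquad k_0=dz\otimes d\varphi+d\varphi\otimes dz,\qquad R'(k_0)=0 .
\]

Near the origin, $\Sigma_0$ is a graph $z=O(|x'|^2)$ over $x'=(x_1,x_2)$. Let $\varrho=(|x'|^2+a^2)^{1/2}$. On this graph $dz=O_*(r)$ and $\varphi=\frac E{2\pi}\log(a+\varrho)+O_*(Er^2)$. Moreover, $\Delta_{x'}\log(a+\varrho)=a/\varrho^3$. Linearizing the mean curvature operator of a graph, we find on all of $\Sigma_0$
\begin{equation}\label{eq-k0}
k_0^T=O_*(E),\qquad H'(k_0)=\Theta+O_*(E).
\end{equation}
Integration in polar coordinates, using $\int_{\R^2}a\varrho^{-3}=2\pi$, gives
\begin{equation}\label{eq-mom}
\begin{gathered}
\int_\Sigma\Theta=E+O(Ea),\qquad\int_\Sigma x\,\Theta=O(Ea),\\
\int_\Sigma|\nabla^\Sigma\varphi|^2=\frac{E^2}{2\pi}\log\frac1a+O(E^2).
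\end{gathered}
\end{equation}

\emph{Step 2: restoring the boundary data.} Consider
\begin{align*}
\D_1&=\big(-k_0^T,\ \eta+\Theta-H'(k_0)\big),\\
\D_2&=\big(-(d\varphi\otimes d\varphi)^T,\ \tfrac12\II(\nabla^\Sigma\varphi,\nabla^\Sigma\varphi)\big).
\end{align*}
By \eqref{eq-k0}, $\D_1=O_*(\e r^{-1/2})$. Also $\D_2=O_*(E^2r^{-2})=O_*(E^2a^{-1/2}r^{-3/2})$. Applying Lemma \ref{lem-weight} to each and adding, we obtain $k$ with data $\D_1+\D_2$ such that
\[
k=O_*(\omega),\qquad\omega=\e r^{-1/2}+E^2a^{-1/2}r^{-3/2}\le C\e/r,\qquad R'(k)=\chi l .
\]
By \eqref{eq-Green} applied to $k_0$,
\[
(\D_1+\D_2)[f]=2\int_\Sigma f(\eta+\Theta)+\int_\Sigma f_\nu|\nabla^\Sigma\varphi|^2 .
\]
On $\Sigma_0$ we have $\nu=-e+O(r)$. By \eqref{eq-mom} and the hypotheses, this expression is therefore $O_\Lambda(\e^2)$ for $f=1,x_1,x_2$. For $f=z$ it equals
\[
\frac{E^2}{2\pi}\loge-\frac{E^2}{2\pi}\log\frac1a+O_\Lambda(\e^2).
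\]
This too is $O_\Lambda(\e^2)$, since $1\le a/\e\le\Lambda\e/E$ and $E\le C\e$. By \eqref{eq-Green}, it follows that $|R'(k)|\le C_\Lambda\e^2$.

Let $g=g_1+k$. This metric induces exactly $\gamma$, and $g-g_0=O_*(\e/r)$. Because $g_1$ is flat, each nonlinear term in $R_g$ contains a factor of $k$ or of a derivative of $k$. Thus $|R_g-R'(k)|\le C\e\omega r^{-3}$, and
\begin{equation}\label{eq-R}
|R_g|\le C\e^2\rho+C_\Lambda\e^2,\qquad\rho:=r^{-7/2}+a^{1/2}r^{-9/2}.
\end{equation}
The nonlinear terms in the mean curvature are $O(\e^2r^{-3})$, so
\begin{equation}\label{eq-H}
H_g\ge H+\Theta-C\e^2r^{-3}.
\end{equation}

\emph{Step 3: a conformal correction.} Solve $-\Delta v=\rho$ and $-\Delta v_0=1$ in $(\Omega_0,g_0)$ with zero boundary values. Since $\Omega_0\subset\{z\ge0\}$, its Green's function is at most
\[
C\min\big\{|x-x^*|^{-1},\ z(x)z(x^*)|x-x^*|^{-3}\big\}.
\]
Use the first bound where $|x-x^*|<r(x)/2$ and the second elsewhere. As $\rho\le Cr^{-4}$ and $\int_{\Omega_0}z\rho\le C$, we get $0\le v\le Cr^{-2}$. Rescaled Schauder estimates then give $|\nabla^iv|\le Cr^{-2-i}$ for $i\le2$. Consequently
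\[
|(\Delta_g-\Delta)v|\le C\e r^{-5}\le C\rho/\Lambda,\qquad|(\Delta_g-\Delta)v_0|\le C\e\rho .
\]

Let $u=1+\e^2(C_2v+C_3v_0)$. Take $C_2$ large and independent of $\Lambda$, then $\Lambda$ large, then $C_3$ large, and finally $\e$ small. Then $1\le u\le2$, and $-8\Delta_gu+R_gu>0$ by \eqref{eq-R}. So $u^4g$ has positive scalar curvature and induces $\gamma$. By \eqref{eq-H}, its mean curvature is
\[
H_g+4\p_\nu u\ge H+\Theta-C\e^2r^{-3}-C_\Lambda\e^2 .
\]
If $a<1$, then $\Theta=\Lambda\e^2/(2\pi r^3)$, which dominates $C\e^2r^{-3}$ for $\Lambda$ large. If $a=1$, then $r\ge1$. In either case the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}(ii)]
Keep $\e$ fixed. For a large constant $B$, we have $\Psi(H+B\e)<0$. The function $s\mapsto\Psi(H+s)$ is Lipschitz on $[0,B\e]$, with a constant $C'$ depending only on $\gamma$. Hence there is $s\in[\Psi(H)/C',B\e]$ with $\Psi(H+s)=0$.

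We check that $H+s$ satisfies the hypotheses of Proposition \ref{prop-con}. From now on $E$ and $\eta$ refer to $H+s$. Let $e$ attain the minimum in $\Psi(H+s)$, and use adapted coordinates. The condition on $\int z\eta$ is the equation $\Psi(H+s)=0$. The derivative of $z_e(x)$ with respect to $e$, in a direction $e'\perp e$, is $\langle x,e'\rangle$. So minimality gives $\int x_1\eta=\int x_2\eta=0$. Finally, $z_e+z_{-e}$ is a constant $c>0$, the width of $\Omega_0$ in the direction $e$. Hence $cE\ge-\frac{E^2}{2\pi}\loge$, and since $|E|\le C\e$, this forces $E\ge0$.

We obtain a metric of positive scalar curvature on $\Omega_0$ with mean curvature at least $H+s-C\e^2$. This exceeds $H$ if the constant in the theorem is large enough. Lemma \ref{lem-glue} completes the proof.
\end{proof}

\section{Applications to $\lambda_0$}\label{sec-app}

\begin{proof}[Proof of Theorem \ref{thm-expansion}]
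The function $F(e)=\int_\Sigma z_e(\alpha H_0-h)$ is nonnegative and vanishes at $e_0$. Since $F(e)+F(-e)$ is a positive multiple of $E_1$, we have $E_1\ge0$, and $F\equiv0$ if $E_1=0$.

If $E_1>0$, then $F(e)=E_1z_e(q)$, where $q=E_1^{-1}\int_\Sigma x(\alpha H_0-h)$. So $q$ is the point of $\Sigma_0$ with inner normal $e_0$. As $\Omega_0$ contains a ball tangent to $\Sigma_0$ at $q$, we have $F(e)\ge c|e-e_0|^2$.

Let $\lambda=1-\alpha\e+\delta$ with $|\delta|\le\e^{3/2}$. Then
\[
H_0-\lambda(H_0+\e h)=\e(\alpha H_0-h)-\delta H_0+O(\e^2).
\]
We apply Theorem \ref{thm-main} with a fixed multiple of $\e$ in place of $\e$, which changes $\Psi$ by $O(\e^2)$. This gives
\[
\Psi\big(\lambda(H_0+\e h)\big)=\min_e\left(\e F(e)-\delta\int_\Sigma z_eH_0\right)+\frac{E_1^2}{4\pi}\e^2\loge+O(\e^2).
\]
If $E_1>0$, the minimum is $-\delta\int z_{e_0}H_0+O(\delta^2/\e)$, and $\delta^2/\e\le\e^2$. If $E_1=0$, it is $-\delta$ times a factor between two positive constants. In both cases, a fill-in exists when $\delta$ lies a large multiple of $\e^2$ below the third term of \eqref{eq-expansion}. None exists when $\delta$ lies that far above it.
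\end{proof}

For the example \eqref{eq-example}, we have $z_e=1+\langle x,e\rangle$, $\int z_eH_0=8\pi$, $\alpha=\frac16$ and $E_1=\frac{4\pi}3$.

\begin{remark}\label{rmk-conj}
Suppose $E_1>0$, and suppose $g_\e$ is a metric on $\Omega_0$ that is a fill-in of the borderline data $(\Sigma,\gamma,\lambda_0(H_0+\e h))$. Applying \eqref{eq-Green} to $g_\e-g_0$ with $f=z_{e_0}$, and using \eqref{eq-expansion}, gives
\[
\|g_\e-g_0\|_{C^2}\ge c\,\e\sqrt{\log(1/\e)}.
\]
So the fill-ins conjectured by Jauregui, if they exist, cannot form a Lipschitz deformation of the Euclidean metric in $C^2$.
\end{remark}

To prove Theorem \ref{thm-global}, we use the Shi--Tam equation to move arbitrary data into the range of Proposition \ref{prop-obs}. The weighted monotonicity formula below is the flat case of a computation of Lu and Miao \cite{LM}. Smoothing properties of the equation are also exploited in \cite{WW}.

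\begin{proof}[Proof of Theorem \ref{thm-global}]
By Theorem \ref{thm-ST} we may assume $E>0$. We may also assume that $E$ is small, because $\int|H_0-H|\le2\int H_0$.

Let $\Sigma_s$, $0\le s\le4$, be the outer parallel surfaces of $\Sigma_0$, with metric $\gamma_s$, mean curvature $H_0$ and Gaussian curvature $K$. By \cite[Theorem 2.1]{ST}, the equation
\begin{equation}\label{eq-pde}
H_0\p_su=u^2\Delta_{\gamma_s}u+K(u-u^3)
\end{equation}
has a positive solution with $u(\cdot,0)=H_0/H$. The metric $u^2ds^2+\gamma_s$ is scalar flat, and $\Sigma_s$ has mean curvature $H_0/u$ in it.

Say that data are \emph{almost fillable} if their threshold $\lambda_0$ is at least $1$. By Lemma \ref{lem-glue}, this property is preserved when the mean curvature is lowered. It is also preserved by \eqref{eq-pde}. Indeed, replacing $u$ by $(1+\delta\exp(Bs))u$, with $B$ large and then $\delta$ small, makes the scalar curvature of the collar positive and lowers the mean curvatures slightly, so Lemma \ref{lem-glue} applies. By continuity, the inequalities of Theorem \ref{thm-ST} and Proposition \ref{prop-obs} hold for almost fillable data.

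For affine $f$, put $Q_f(s)=\int_{\Sigma_s}fH_0(1-u^{-1})$. Using \eqref{eq-pde}, $\p_s(H_0\,dv)=2K\,dv$ and $\Delta_{\gamma_s}f=-H_0f_\nu$, we compute
\begin{equation}\label{eq-mono}
Q_f'(s)=-\int_{\Sigma_s}(Kf+H_0f_\nu)\frac{(u-1)^2}u .
\end{equation}
Since $Q_1(0)=E$ and $Q_1\ge0$, it follows that
\begin{equation}\label{eq-diss}
\int_0^4\!\!\int_{\Sigma_s}\frac{(u-1)^2}u\le CE,\qquad|Q_f(s)-Q_f(0)|\le CE
\end{equation}
for $f=1,x_1,x_2,x_3$.

Choose $s_1\in[0,1]$ with $\int_{\Sigma_{s_1}}(u-1)^2/u\le CE$. On $\Sigma_{s_1}$, raise $u$ smoothly to a function $\tilde u\ge\max\{u,\frac12\}$ that equals $u$ where $u\ge\frac34$. On the set $\{u<\frac34\}$ we have $u^{-1}\le16(u-1)^2/u$, so each of the four quantities $Q_f(s_1)$ changes by at most $CE$. Continue $\tilde u$ by \eqref{eq-pde} up to $s=4$, and let $\tilde Q_f$ be the corresponding quantities. The data remain almost fillable. So \eqref{eq-mono} again gives the integral bound in \eqref{eq-diss}, now for $\tilde u$ on $[s_1,4]$. It also gives
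\[
0\le\tilde Q_1(4)\le CE,\qquad|\tilde Q_{x_i}(4)-Q_{x_i}(0)|\le CE .
\]

The maximum principle gives $\tilde u\ge\frac12$. Comparison with solutions of $\bar u'=-c(\bar u^3-\bar u)$ gives $\tilde u\le C$ for $s\ge2$, regardless of the initial values. By the Krylov--Safonov and Schauder estimates, all derivatives of $\tilde u$ are uniformly bounded for $3\le s\le4$. There $\tilde u-1$ solves a homogeneous linear parabolic equation with uniformly smooth coefficients. Hence
\[
\|\tilde u(\cdot,4)-1\|_{C^{10}}\le C\|\tilde u-1\|_{L^2(\Sigma\times[3,4])}\le C\sqrt E .
\]
Apply Proposition \ref{prop-obs} on $\Sigma_4$ with $\e=C\sqrt E$. It gives $\tilde Q_{z_e}(4)\ge-CE$ for every $e$, where $z_e$ now refers to $\Sigma_4$. Taking $e=\pm e_i$ yields $|\tilde Q_{x_i}(4)|\le CE$. Therefore $|Q_{x_i}(0)|\le CE$, which is the first assertion.

That assertion implies $\int_\Sigma f(H_0-\lambda H)\ge0$ for $\lambda<\lambda_0$ and every affine $f$ that is positive on $\{|x|\le C\}$. Letting $\lambda\to\lambda_0$ gives the second.
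\end{proof}

\end{document}
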